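\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\renewcommand{\b}[1]{\mathbf{#1}}
\newcommand{\cl}[1]{{\cal #1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\x}{\b{x}}
\newcommand{\y}{\b{y}}
\newcommand{\p}{\b{p}}
\newcommand{\rank}{{\rm rank}}
\newcommand{\ep}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\begin{document}

\title{Abelian Points on Cubic Hypersurfaces\\ and Rational Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $F(X_1,\dots,X_n)$ be a cubic form over a field $k$. Restricting $F$ to
a line produces a non-trivial zero over an extension of degree at most 3,
but the associated Galois group will usually be $S_3$. We ask here whether
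there is a zero over an abelian extension of $k$. We call this an
\emph{abelian point}, and use the same term for any variety over $k$.

For $k=\Q$ and $n\ge 4$ a positive answer would follow from Artin's
conjecture that $\Q^{\rm ab}$ is a $C_1$ field. Clark \cite[\S 1]{Clark}
records the case of cubic surfaces as an open problem. Kanevsky \cite{Kan}
showed that a cubic surface over a number field has an abelian point if the
Brauer--Manin obstruction is the only one over every finite extension (see
\cite[\S 4]{Clark}). Over $\Q$ there is a rational zero whenever $n\ge 10$,
by Bonolis, Browning, Glas and Wang \cite{BBGW}, and for more than $99.99\%$
of forms when $n=4$, by Browning and Zanoli \cite{BZ}. However we know of no
number field over which all cubic surfaces have been shown to have abelian
points.

Following work of P\'al \cite{Pal} on solvable points, Clark
\cite[Appendix]{Clark} also asks which classes of varieties must have abelian
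points over a general field. He shows that the form
\[X_1^3+2X_2^3+4X_3^3\]
has no abelian point over $\Q$, and that the geometrically rational surface
\[N(X_1,X_2,X_3)=tX_4^3\]
has none over $\Q((t))$, where $N$ is the norm form of a non-Galois cubic
field. We shall see that examples of the second kind disappear once the
field contains a primitive cube root of unity $\omega$.

\begin{theorem}\label{T1}
Let $F(X_1,\dots,X_n)$ be a cubic form over any field $k$, with $n\ge 4$.
Then $F$ has a non-trivial zero over $k(\sqrt[3]{a})$ for some $a\in k$. In
particular, if $\omega\in k$ then every cubic surface over $k$ has a point
over a cyclic extension of degree 1 or 3.
\end{theorem}

Thus Kanevsky's conclusion holds unconditionally over every number field
containing $\sqrt{-3}$. The condition $n\ge 4$ cannot be relaxed, since the
norm form of a non-Galois separable cubic extension has no abelian point.
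When $F$ is the reduced norm of a division algebra of degree 3 and
$\omega\in k$, one recovers Wedderburn's theorem \cite{Wed} that the algebra
is cyclic. The proof of Theorem \ref{T1} is short and elementary. It is in
the spirit of the diagonalization methods of Brauer \cite{Brauer} and Birch
\cite{Birch}, with the unknowns chosen in an order which makes every
equation linear.

From Theorem \ref{T1} we obtain a complete answer to Clark's second question
for geometrically rational surfaces, in the following sense.

\begin{theorem}\label{T2}
Let $k$ be a field of characteristic zero.
\begin{enumerate}
\item[(i)] Every smooth projective geometrically rational surface over $k$
has a point over a field of the shape
\[k(\sqrt{a},\sqrt{b},\sqrt{c})\;\;\;\mbox{or}\;\;\;
k(\sqrt{a},\sqrt[3]{b}),\;\;\;(a,b,c\in k).\]
If $\omega\in k$ it therefore has an abelian point of degree at most 8.
\item[(ii)] If $\omega\not\in k$ there is a smooth cubic surface over
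$k(s,t)$ with no abelian point.
\end{enumerate}
Hence all such surfaces, over all fields containing $k$, have abelian points
if and only if $\omega\in k$.
\end{theorem}

Over a number field one may also wish to control the point locally. A
theorem of Moret-Bailly \cite{MB} lets one approximate finitely many local
points by an algebraic point, but does not make its field of definition
abelian. With one more variable than in Theorem \ref{T1} we can do both.

\begin{theorem}\label{T3}
Let $k$ be a number field containing $\omega$, and let $F$ be a nonsingular
cubic form over $k$ in $n\ge 5$ variables. Let $S$ be a finite set of places,
let $\p_v\in k_v^n$ be a non-trivial zero of $F$ for each $v\in S$, and let
$\ep>0$. Then there is a cyclic extension $L/k$ of degree 1 or 3, in which
every $v\in S$ splits completely, and a non-trivial zero $\b{z}\in L^n$ of
$F$, such that for each $v\in S$ some $k$-embedding of $L$ into $k_v$ takes
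$\b{z}$ to within $\ep$ of $\p_v$.
\end{theorem}

We must emphasize that we do not settle the problem of cubic surfaces over
$\Q$ itself. There Theorem \ref{T1} gives a point over a pure cubic field,
which is abelian over $\Q(\sqrt{-3})$ but in general not over $\Q$. Part
(ii) of Theorem \ref{T2}, like Clark's example, shows that no argument valid
for all fields can close this gap. We will however see that cubic surfaces
are the only geometrically rational surfaces over number fields for which
the question remains open (Proposition \ref{nf}).

We prove Theorem \ref{T1} in the next section, Theorem \ref{T2} in Sections
\ref{QF}--\ref{noomega}, and Theorem \ref{T3} in Sections
\ref{family}--\ref{final}. Throughout, $\sqrt[3]{a}$ is taken to lie in $k$
when $a$ is a cube in $k$, so that $k(\sqrt[3]{a})$ always has degree 1 or 3.
A form $F$ is called nonsingular if $\nabla F(\x)\not=\b{0}$ for every
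non-zero $\x\in\overline{k}^n$.

\section{Cubic Forms}\label{CF}

In this section $k$ may have any characteristic. Given a cubic form $F$ we
set
\[P(\x,\y)=\y\cdot\nabla F(\x).\]
This is quadratic in $\x$ and linear in $\y$, and we have
\begin{equation}\label{expand}
F(s\x+t\y)=F(\x)s^3+P(\x,\y)s^2t+P(\y,\x)st^2+F(\y)t^3.
\end{equation}
Our aim is therefore to solve
\begin{equation}\label{PP}
P(\x,\y)=P(\y,\x)=0.
\end{equation}
If one fixes $\x$ at the outset then $\y$ must lie on a quadric, which may
have no points over $k$. We avoid this by postponing the choice of $\x$.

\begin{lemma}\label{lin}
Let $W\subseteq k^n$ be a subspace of dimension 2, and let $W^*$ be the set
of $\y\in k^n$ for which the quadratic form $P(\b{X},\y)$ vanishes
identically on $W$. Then $W^*$ is a subspace of dimension at least $n-3$.
Moreover for each $\y\in W^*$ there is a non-zero $\x\in W$ satisfying
(\ref{PP}).
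\end{lemma}

The restriction of $P(\b{X},\y)$ to $W$ is a binary quadratic form whose
three coefficients are linear forms in $\y$. This gives the first assertion.
Once $\y\in W^*$ is fixed, $P(\y,\x)$ is a linear form in $\x$, and so
vanishes at some non-zero $\x\in W$. The equation $P(\x,\y)=0$ then holds by
the definition of $W^*$, and the lemma follows.
\bigskip

We now prove Theorem \ref{T1}. Take any $W$. Since $n\ge 4$ the lemma
provides non-zero vectors $\y\in W^*$ and $\x\in W$ satisfying (\ref{PP}).
We may suppose that $F(\y)\not=0$, as otherwise there is a zero over $k$.

If $\y\not\in W$ then $\x$ and $\y$ are linearly independent. On putting
$a=-F(\x)/F(\y)$ we see from (\ref{expand}) that $\x+\sqrt[3]{a}\,\y$ is a
non-trivial zero of $F$.

If $\y\in W$ we choose a basis $\b{w},\y$ for $W$. The derivative of
$F(s\b{w}+t\y)$ with respect to $t$ is $P(s\b{w}+t\y,\y)$, which vanishes
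identically. Hence (\ref{expand}) gives
\[P(\b{w},\y)=2P(\y,\b{w})=3F(\y)=0.\]
Since $F(\y)\not=0$ the characteristic must be 3, so that $P(\y,\b{w})=0$.
We can then use $\b{w}$ in place of $\x$ in the previous paragraph. This
proves Theorem \ref{T1}.

\section{Quadratic Forms}\label{QF}

From now on $k$ has characteristic zero. The surfaces which call for square
roots will be handled by two simple lemmas, both instances of the method of
Brauer \cite{Brauer}.

\begin{lemma}\label{conic}
Let $E$ be an \'etale $k$-algebra of degree at most 2, and let $\cl{C}$ be a
smooth conic over $E$. Then there is a field $L=k(\sqrt{a},\sqrt{b})$, with
$a,b\in k$, such that $\cl{C}$ has a point over $E\otimes_k L$.
\end{lemma}

We may write $\cl{C}$ as $\alpha_1X_1^2+\alpha_2X_2^2+\alpha_3X_3^2=0$ with
$\alpha_i\in E$. These three coefficients are linearly dependent over $k$.
After re-ordering them we therefore have $a\alpha_1+b\alpha_2+\alpha_3=0$
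with $a,b\in k$, and $(\sqrt{a},\sqrt{b},1)$ is the required point.

\begin{lemma}\label{pair}
Any two quadratic forms $Q_1,Q_2$ in five variables over $k$ have a
non-trivial common zero over a field $k(\sqrt{a},\sqrt{b})$ with $a,b\in k$.
\end{lemma}

We may assume that there is no such zero over $k$. Let $B_1,B_2$ be the
associated symmetric bilinear forms. We choose non-zero vectors
$\x_1,\x_2,\x_3\in k^5$ in turn, so that each is orthogonal to its
predecessors for both $B_1$ and $B_2$. This is possible because there are at
most four linear conditions at each stage.

These vectors are linearly independent. Indeed if
$\sum\lambda_j\x_j=\b{0}$ then pairing with $\x_j$ gives
$\lambda_jQ_1(\x_j)=\lambda_jQ_2(\x_j)=0$, whence $\lambda_j=0$. On the other
hand the three vectors $(Q_1(\x_j),Q_2(\x_j))\in k^2$ are dependent. After
re-ordering we obtain $a,b\in k$ such that
\[aQ_i(\x_1)+bQ_i(\x_2)+Q_i(\x_3)=0,\;\;\;(i=1,2).\]
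Then $\sqrt{a}\,\x_1+\sqrt{b}\,\x_2+\x_3$ is a non-trivial common zero.

\section{Del Pezzo Surfaces of Degrees 6 and 9}\label{69}

Points on these surfaces are governed by algebras of degrees 2 and 3. To
split the latter we apply Theorem \ref{T1} to a reduced norm.

\begin{lemma}\label{alg}
Let $B$ be either a central simple algebra of degree 3 over $k$, or an
Azumaya algebra of degree 3 over a quadratic \'etale $k$-algebra $K$, whose
corestriction to $k$ is split. Then $B\otimes_k k(\sqrt[3]{b})$ is split for
some $b\in k$.
\end{lemma}

In the first case the reduced norm is a cubic form in 9 variables over $k$.
By Theorem \ref{T1} it has a non-trivial zero over some field
$L=k(\sqrt[3]{b})$. Thus $B\otimes_k L$ is not a division algebra, and since
its degree is prime it must be split.

In the second case suppose firstly that $K=k\times k$. Then
$B=B_1\times B_2$ with $B_1\otimes_k B_2$ split, and it suffices to apply
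the first case to $B_1$.

Suppose finally that $K$ is a field. Since the corestriction is split, the
theorem of Albert, Riehm and Scharlau \cite[Theorem 3.1]{KMRT} gives an
involution $\tau$ of $B$ inducing the non-trivial automorphism of $K/k$. The
elements fixed by $\tau$ form a $k$-vector space $H$ of dimension 9. The
reduced norm commutes with $\tau$, and so restricts to a cubic form on $H$
defined over $k$. Theorem \ref{T1} now produces a field $L=k(\sqrt[3]{b})$
and a non-zero element of $H\otimes_k L\subseteq B\otimes_k L$ of reduced
norm zero. As $[L:k]$ is odd, $K\otimes_k L$ is a field, over which
$B\otimes_k L$ is central simple of degree 3. We conclude as before that it
is split.
\bigskip

\begin{lemma}\label{dp69}
A del Pezzo surface $\cl{V}$ of degree 6 or 9 over $k$ has a point over
$k(\sqrt{a},\sqrt[3]{b})$ for some $a,b\in k$. If $k$ is a number field then
$\cl{V}$ also has an abelian point, whether or not $\omega\in k$.
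\end{lemma}

A surface of degree 9 is the Severi--Brauer variety of a central simple
algebra of degree 3. It has a point over any field which splits the algebra,
so that Lemma \ref{alg} applies.

For degree 6 we use the following results of Blunk \cite{Blunk}. One can
attach to $\cl{V}$ \'etale $k$-algebras $K$ and $E$ of degrees 2 and 3, an
Azumaya algebra $B$ of degree 3 over $K$, and a quaternion algebra $D$ over
$E$. The corestrictions of $B$ and $D$ to $k$ are split, and $\cl{V}$ has a
point over a field $L\supseteq k$ if and only if $B\otimes_k L$ and
$D\otimes_k L$ are both split.

Now a quaternion algebra over a cubic \'etale algebra $E$, with split
corestriction, takes the shape $(a,\beta)_E$ with $a\in k^\times$ and
$\beta\in E^\times$, by \cite[Proposition 43.9]{KMRT}. Hence $D$ is split by
$k(\sqrt{a})$. Since $B$ is split by some $k(\sqrt[3]{b})$, by Lemma
\ref{alg}, the first assertion follows.

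For the second we need only recall that every central simple algebra over a
number field is split by adjoining roots of unity
\cite[Chapter II, \S 3.3]{Serre}.

\section{Deduction of Theorem \ref{T2}, Part (i)}\label{ded}

By the theorem of Iskovskikh \cite{Isk}, a smooth projective geometrically
rational surface is birational over $k$ to a minimal surface $\cl{V}$ which
is either a conic bundle over a smooth conic, or a del Pezzo surface. For
smooth projective varieties the existence of a point over a given extension
of $k$ is a birational invariant, by the Lang--Nishimura theorem. It
therefore suffices to treat $\cl{V}$. The facts which we use about del Pezzo
surfaces may be found in Poonen \cite[\S 9.4]{Poonen}.

Suppose that $\cl{V}$ is a conic bundle over a conic
$\cl{C}\subset\proj^2$. Only finitely many fibres are singular. Intersecting
$\cl{C}$ with a general line over $k$, we find a point of $\cl{C}$ over a
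field $E=k(\sqrt{c})$ above which the fibre is a smooth conic. By Lemma
\ref{conic} this fibre has a point over $k(\sqrt{a},\sqrt{b},\sqrt{c})$.

Now let $\cl{V}$ be a del Pezzo surface of degree $d$, so that $1\le d\le 9$.

If $d=1$ the base point of the anticanonical pencil is defined over $k$. If
$d=5$ there is a point over $k$ by the theorem of Enriques and
Swinnerton-Dyer \cite{SD}. If $d=2$ then $\cl{V}$ is a double cover of
$\proj^2$, and so has a point over some field $k(\sqrt{a})$.

If $d=3$ then $\cl{V}$ is a cubic surface and we apply Theorem \ref{T1}. If
$d=4$ it is an intersection of two quadrics in $\proj^4$ and we apply Lemma
\ref{pair}. The cases $d=6$ and $d=9$ are covered by Lemma \ref{dp69}.

A surface of degree 7 contains a Galois-stable exceptional curve, and so is
not minimal. The same applies to a surface of degree 8 which is
geometrically the blow-up of a point in $\proj^2$. There remain the twisted
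forms of $\proj^1\times\proj^1$. Such a surface is the Weil restriction of a
smooth conic $\cl{C}$ over a quadratic \'etale algebra $E$. Thus
$\cl{V}(L)=\cl{C}(E\otimes_k L)$, and Lemma \ref{conic} provides a point
over some field $k(\sqrt{a},\sqrt{b})$. This establishes part (i) of Theorem
\ref{T2}.
\bigskip

Cube roots were needed only for $d=3,6$ and 9. In view of the second
assertion of Lemma \ref{dp69} we have therefore also proved the following.

\begin{prop}\label{nf}
A smooth projective geometrically rational surface over a number field $k$
has an abelian point, except possibly when $\omega\not\in k$ and the surface
is birational over $k$ to a minimal cubic surface.
\end{prop}

\section{Fields Without Cube Roots of Unity}\label{noomega}

To prove part (ii) of Theorem \ref{T2} we adapt the ramification argument of
Clark \cite[Theorem 1]{Clark}. Suppose that $\omega\not\in k$. We claim that
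the smooth surface
\begin{equation}\label{ex}
X_1^3+sX_2^3+tX_3^3+stX_4^3=0
\end{equation}
has no point over any finite abelian extension $L$ of $k(s,t)$.

Order $\Z^2$ lexicographically, and let $v$ be the valuation on $k(s,t)$
which is trivial on $k$ and has $v(s)=(1,0)$ and $v(t)=(0,1)$. Its residue
field is $k$. Let $w$ be an extension of $v$ to $L$, with value group
$\Gamma$, residue field $l$, decomposition group $G$ and inertia group $I$.
Since the residue characteristic is zero there is a non-degenerate pairing
\[I\times(\Gamma/\Z^2)\rightarrow l^\times,\;\;\;
\big(\sigma,w(x)\big)\mapsto\overline{\sigma(x)/x},\]
and $G$ maps onto the Galois group of the Galois extension $l/k$ (see Engler
and Prestel \cite[Chapter 5]{EP}).

Let $\tau\in G$. As $L$ is abelian over $k(s,t)$ we have
\[\tau\big(\sigma(x)/x\big)=\sigma(\tau x)/\tau x,\]
and moreover $w(\tau x)=w(x)$. Thus the values of the pairing are fixed by
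$G$, and so lie in $k$. If $\Gamma/\Z^2$ had an element of order 3 it would
follow that $\omega\in k$. We conclude that $\Z^2\cap 3\Gamma=3\Z^2$.

The coefficients in (\ref{ex}) therefore have valuations in four different
classes modulo $3\Gamma$. At any non-zero vector in $L^4$ the non-zero terms
of (\ref{ex}) thus have distinct valuations, and cannot sum to zero. This
finishes the proof of Theorem \ref{T2}.

\section{A Family of Quadrics}\label{family}

For the remainder of the paper $k$ and $F$ will be as in Theorem \ref{T3}.
We now view (\ref{PP}) as a family of quadrics in $\y$, parameterized by
$\x$.

Let $M(\x)$ be the matrix of second derivatives of $F$ at $\x$. It is
symmetric and linear in $\x$, and satisfies
\[M(\x)\x=2\nabla F(\x),\;\;\; \x^tM(\x)\y=2P(\x,\y),\;\;\;
\y^tM(\x)\y=2P(\y,\x).\]
For $\x\not=\b{0}$ the equation $P(\x,\y)=0$ defines a hyperplane $H_{\x}$,
since $F$ is nonsingular. We write $Q_{\x}$ for the restriction to $H_{\x}$
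of the quadratic form $\y^tM(\x)\y$. Then (\ref{PP}) says exactly that $\y$
is a zero of $Q_{\x}$.

Choosing coordinates in which $H_{\x}$ is a coordinate hyperplane, one sees
that
\begin{equation}\label{border}
\rank(N(\x))=\rank(Q_{\x})+2,\;\;\;\mbox{where}\;\;\;
N(\x)=\left(\begin{array}{cc} M(\x) & \nabla F(\x)\\
\nabla F(\x)^t & 0\end{array}\right).
\end{equation}
The minors of $N(\x)$ are homogeneous in $\x$. Hence the condition
$\rank(Q_{\x})\le 2$ defines a closed set $\cl{B}\subseteq\proj^{n-1}$, given
by the vanishing of the $5\times 5$ minors.

To show that $\cl{B}$ is small we use the following well-known fact about
nonsingular cubic forms (compare Heath-Brown \cite{HB83}).

\begin{lemma}\label{dim}
The variety $\cl{Z}\subseteq\A^{2n}$ given by $M(\x)\y=\b{0}$ has dimension
at most $n$. Moreover the set of $\x\in\A^n$ with $\rank(M(\x))\le r$ has
dimension at most $r$.
\end{lemma}

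Each irreducible component of $\cl{Z}$ is a cone, and so contains the origin.
It meets the $n$-dimensional linear space $\x=\y$ nowhere else, because
$M(\x)\x=2\nabla F(\x)$. Its dimension is therefore at most $n$. The second
assertion follows, since the fibre of $\cl{Z}$ above any $\x$ with
$\rank(M(\x))\le r$ has dimension at least $n-r$.

\begin{lemma}\label{codim}
The set $\cl{B}$ has codimension at least 2 in $\proj^{n-1}$.
\end{lemma}

If $F(\x)\not=0$ then the whole space is the direct sum of $H_{\x}$ and the
span of $\x$, and these are orthogonal with respect to $M(\x)$. As
$\x^tM(\x)\x=6F(\x)$ we find that $\rank(Q_{\x})=\rank(M(\x))-1$. If on the
other hand $M(\x)$ is invertible, then $\rank(Q_{\x})\ge n-2\ge 3$. Thus
every point of $\cl{B}$ satisfies either
\[\rank(M(\x))\le 3\;\;\;\mbox{or}\;\;\; F(\x)=\det(M(\x))=0.\]
By Lemma \ref{dim} the first condition has codimension at least
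$n-3\ge 2$.

Since $F$ is absolutely irreducible it remains to show that $\det(M(\x))$
does not vanish identically on the cone $F=0$. Suppose that $\x\not=\b{0}$
lies on this cone and that $M(\x)\y=\b{0}$. Then $P(\x,\y)=0$, so that $\y$
is a tangent vector to the cone, and it is killed by the differential of the
map $\nabla F$. However $\nabla F$ is a finite map, being homogeneous and
vanishing only at the origin. In characteristic zero its restriction to the
cone therefore has injective differential at a general point $\x$. At such a
point we must have $\y=\b{0}$, and the lemma is proved.

\section{Local Solutions}\label{local}

We will say that a pair $\x,\y$ is \emph{admissible} if it satisfies
(\ref{PP}) and the vectors $\nabla F(\x)$ and $M(\x)\y$ are linearly
independent. Equivalently, $\x\not=\b{0}$ and $\y$ is a nonsingular zero of
$Q_{\x}$.

These two vectors are the gradients of the equations (\ref{PP}) with respect
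to $\y$. Hence if $\x,\y$ is admissible over $k_v$, the implicit function
theorem shows that every $\x'$ close enough to $\x$ belongs to an admissible
pair $\x',\y'$ with $\y'$ close to $\y$.

We note also that a solution of (\ref{PP}) is admissible whenever
\begin{equation}\label{adm}
F(\x)\not=0\;\;\;\mbox{and}\;\;\; M(\x)\y\not=\b{0}.
\end{equation}
Indeed the scalar product of $\x$ with $\nabla F(\x)$ is then
$3F(\x)\not=0$, while its scalar product with $M(\x)\y$ is $2P(\x,\y)=0$.

\begin{lemma}\label{near}
Let $\p_v$ be a non-trivial zero of $F$ over $k_v$. Then there are admissible
pairs $\x,\y$ over $k_v$ with $F(\x)=-F(\y)\not=0$, and with $\x+\y$
arbitrarily close to $\p_v$.
\end{lemma}

Let $\cl{X}$ be the cone $F=0$ with the origin removed. It is smooth and
absolutely irreducible of dimension $n-1$, and lies in no hyperplane. Hence
the condition $P(\p,\p')P(\p',\p)\not=0$ defines a non-empty open subset
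$\cl{U}$ of $\cl{X}\times\cl{X}$. For $(\p,\p')\in\cl{U}$ we put
\[\p''=(1+\omega)\frac{P(\p,\p')}{P(\p',\p)}\,\p'
\;\;\;\mbox{and}\;\;\; A=P(\p,\p'').\]
Then $A\not=0$ and $P(\p'',\p)=(1+\omega)A$, so that (\ref{expand}) gives
\[F(\sigma\p+\tau\p'')=A\sigma\tau\big(\sigma+(1+\omega)\tau\big)
=\frac{A}{3(1-\omega)}\big\{(\sigma+\tau)^3-(\sigma+\omega\tau)^3\big\}.\]
We define $\x$ and $\y$ by the equations $\x+\y=\p$ and $\x+\omega\y=\p''$.
The identity above then becomes
\[F(s\x+t\y)=\frac{A}{3(1-\omega)}(s^3-t^3).\]
Thus (\ref{PP}) holds, and $F(\x)=-F(\y)\not=0$.

The pair $\x,\y$ determines $\p$, and determines $\p'$ up to a scalar. The
image of $\cl{U}$ in $\A^{2n}$ therefore has dimension at least $2n-3>n$. By
Lemma \ref{dim} we have $M(\x)\y\not=\b{0}$ on a non-empty open subset
$\cl{U}'$ of $\cl{U}$, and there the pair is admissible by (\ref{adm}).
Finally, since $\cl{X}\times\cl{X}$ is smooth and absolutely irreducible,
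$\cl{U}'$ has points over $k_v$ arbitrarily close to $(\p_v,\p_v)$. This
proves the lemma.
\bigskip

We will also need admissible pairs at places where $F$ has no non-trivial
zero. These come from Lemma \ref{lin}.

\begin{lemma}\label{every}
There is an admissible pair over every completion $k_v$.
\end{lemma}

Consider the variety of triples $(W,\x,\y)$, in which $W$ is a subspace of
dimension 2 and $\x,\y$ are projective points with $\x\in W$ and
$M(\x)\y=\b{0}$. By Lemma \ref{dim} the pairs $\x,\y$ which occur form a set
of dimension at most $n-2$, and for each pair the subspaces $W$ form a
family of dimension $n-2$. The variety therefore has dimension at most
$2n-4$, which is the dimension of the Grassmannian of all $W$.

The points over $k$ are Zariski-dense in this Grassmannian. We can thus
choose $W$, defined over $k$, so that it belongs to only finitely many
triples. Since $\dim(W^*)\ge n-3\ge 2$, there is then a non-zero $\y\in W^*$
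which occurs in none of them. Lemma \ref{lin} now gives a non-zero
$\x\in W$ satisfying (\ref{PP}), and necessarily $M(\x)\y\not=\b{0}$.

If $F(\x)\not=0$ this pair is admissible over $k$, by (\ref{adm}). If
$F(\x)=0$ we may instead apply Lemma \ref{near} at every place, with
$\p_v=\x$.

\section{Completion of the Proof of Theorem \ref{T3}}\label{final}

It remains to pass from local pairs to a global one.

\begin{prop}\label{WA}
Suppose that an admissible pair $\x_v,\y_v$ over $k_v$ is given for each
$v\in S$. Then there is a solution $\x,\y\in k^n$ of (\ref{PP}) which is
arbitrarily close to $\x_v,\y_v$ for every $v\in S$.
\end{prop}

In view of Lemma \ref{codim} this is an instance of the fibration method, for
which see Skorobogatov \cite{Sk}. We give a direct proof, selecting the
quadric by weak approximation in the manner of Heath-Brown
\cite[proof of Proposition 1]{HB18}.

Fix a non-zero $\b{b}\in k^n$ outside $\cl{B}$. As $Q_{\b{b}}$ has rank at
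least 3 it has a nonsingular zero over $k_v$ for all but finitely many $v$.
Let $T$ be a finite set of places containing the exceptions, the infinite
places, and the set $S$. For $v\in T\setminus S$ we choose an admissible pair
$\x_v,\y_v$ by Lemma \ref{every}.

According to Lemma \ref{codim} the lines joining $\b{b}$ to points of
$\cl{B}$ lie in a proper closed subset of $\proj^{n-1}$. By weak
approximation we can therefore find $\b{c}\in k^n$, independent of $\b{b}$
and as close as we wish to $\x_v$ for each $v\in T$, such that the line
through $\b{b}$ and $\b{c}$ does not meet $\cl{B}$. We will take
$\x=\lambda\b{b}+\mu\b{c}$ for suitable $\lambda,\mu\in k$.

The $5\times 5$ minors of $N(\lambda\b{b}+\mu\b{c})$ are binary forms in
$\lambda$ and $\mu$ with no non-trivial common zero over $\overline{k}$. The
same is true of the entries of $\nabla F(\lambda\b{b}+\mu\b{c})$. Each of
these two sets of forms thus generates an ideal containing powers of
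$\lambda$ and $\mu$. Hence there is a finite set $T'\supseteq T$, containing
the places above 2, such that for $v\not\in T'$ the form $F$ and the vectors
$\b{b},\b{c}$ are $v$-integral, and neither set of forms has a non-trivial
common zero over the residue field.

We claim that if $v\not\in T'$ then $Q_{\x}$ has a nonsingular zero over
$k_v$, whatever non-zero pair $\lambda,\mu$ is used. After rescaling we may
suppose that $\lambda$ and $\mu$ are $v$-integral and that one of them is a
unit. Then $\nabla F(\x)$ has non-zero reduction, and the reduction of
$N(\x)$ has rank at least 5. Applying (\ref{border}) over the residue field
we see that the reduction of $Q_{\x}$ has rank at least 3. It therefore has a
nonsingular zero, which lifts to $k_v$ by Hensel's Lemma. This proves the
claim.

We now choose $(\lambda,\mu)\in k^2$ close to $(0,1)$ at each place of $T$,
and close to $(1,0)$ at each place of $T'\setminus T$. For $v\in T$ the
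vector $\x$ is then close to $\x_v$, so that $Q_{\x}$ has a nonsingular zero
$\y_v'$ over $k_v$ which is close to $\y_v$. For $v\in T'\setminus T$ it is
close to $\b{b}$, and $Q_{\x}$ has a nonsingular zero over $k_v$ because
$Q_{\b{b}}$ does.

Thus $Q_{\x}$ has nonsingular zeros over every completion. By the
Hasse--Minkowski theorem, applied to its non-degenerate part, there are
coordinates on $H_{\x}$, defined over $k$, in which
\[Q_{\x}=Y_1Y_2+Q'(Y_3,\dots,Y_{n-1}).\]
This form is absolutely irreducible, having rank at least 3. We may therefore
move each $\y_v'$ slightly so that its first coordinate is non-zero. We then
approximate the coordinates $Y_1,Y_3,\dots,Y_{n-1}$ of the $\y_v'$, for
$v\in T$, by elements of $k$, and solve for $Y_2$. This gives the required
vector $\y$, and Proposition \ref{WA} follows.
\bigskip

We can now deduce Theorem \ref{T3}. If $S$ is empty it is contained in
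Theorem \ref{T1}. Otherwise we take the pairs $\x_v,\y_v$ given by Lemma
\ref{near} for $v\in S$, and apply Proposition \ref{WA}. Provided that the
approximations are close enough, $F(\y)$ will be non-zero and
\[a=-F(\x)/F(\y)\]
will be close to 1 in $k_v$ for every $v\in S$. Thus $a$ has a cube root
$\alpha_v\in k_v$ close to 1.

We set $L=k(\sqrt[3]{a})$. Since $\omega\in k$ this is cyclic of degree 1 or
3, and each $v\in S$ splits completely in it. By (\ref{expand}) the vector
$\b{z}=\x+\sqrt[3]{a}\,\y$ is a zero of $F$. If $[L:k]=3$ there is an
embedding taking $\sqrt[3]{a}$ to $\alpha_v$. This takes $\b{z}$ to
$\x+\alpha_v\y$, which is close to $\x_v+\y_v$, and hence to $\p_v$.

It therefore suffices to ensure that $a$ is not a cube in $k$. For this we
impose a condition at one further finite place $u\not\in S$. We choose $u$ so
that $F$ has a zero $\p\in k_u^n$ with $M(\p)$ invertible, together with a
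vector $\b{e}\in k_u^n$ satisfying
\[P(\p,\b{e})=P(\b{e},\p)=0\;\;\;\mbox{and}\;\;\;
\b{e}\not\in k_u\p.\]
Such vectors exist over $\overline{k}$, since a general zero $\p$ has
$M(\p)$ invertible, by the proof of Lemma \ref{codim}, and $Q_{\p}$ then has
rank at least 3. They therefore exist over $k_u$ whenever $u$ splits
completely in their field of definition.

We now look for a solution of (\ref{PP}) over $k_u$ in which $\x$ is close to
$\p$ and $F(\y)\not=0$. The pair $\p,\b{e}$ is admissible, because $M(\p)$ is
invertible and $\p,\b{e}$ are independent. We claim that $\p$ and $\b{e}$ may
be chosen over $\overline{k}$ so that in addition $F(\b{e})\not=0$. To see
this, take a general plane section of the hypersurface $F=0$. It is a smooth
cubic curve, so that the tangent at a flex meets the hypersurface with
multiplicity exactly 3. Hence the variety
\[F(\p)=P(\p,\b{e})=P(\b{e},\p)=0\]
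in $\A^{2n}$ has a point with $\p\not=\b{0}$ and $F(\b{e})\not=0$. Let
$\cl{Y}$ be an irreducible component through this point, so that
$\dim(\cl{Y})\ge 2n-3$. The fibre of $\cl{Y}$ above $\p\not=\b{0}$ has
dimension at most $n-2$ unless $Q_{\p}$ vanishes identically. In that case
$\rank(M(\p))\le 2$, and by Lemma \ref{dim} such points contribute a set of
dimension at most $2+(n-1)<2n-3$. It follows that the projection of $\cl{Y}$
is dense in the cone $F=0$. A general point of $\cl{Y}$ thus has $M(\p)$
invertible and $F(\b{e})\not=0$, as claimed.

With this choice, every $\x_u\in k_u^n$ close to $\p$ belongs to an
admissible pair $\x_u,\y_u$ with $\y_u$ close to $\b{e}$, so that $F(\y_u)$
and $F(\b{e})$ have the same valuation. Since $\nabla F(\p)\not=\b{0}$ we can
make the valuation of $F(\x_u)$ equal to any sufficiently large integer. We
choose it so that the valuation of $F(\x_u)/F(\y_u)$ is not divisible by 3.
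On including the pair $\x_u,\y_u$ in our application of Proposition \ref{WA}
we obtain an element $a$ which is not a cube in $k_u$. Then $[L:k]=3$, and
the proof of Theorem \ref{T3} is complete.

\end{document}
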